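\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Polyvariograms and curvature of measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary random set has finite specific perimeter if and only if its covariance is Lipschitz. We prove the corresponding theorem for curvature, at every order $k\geq2$ and in every dimension $d\geq 2$. Let $q_k(r)$ be the probability that $k$ random points of a ball of radius $r$ fall in one phase while a random convex combination of them falls in the other. Then $\int_0^1q_k(r)r^{-k-1}dr$ is finite if and only if the set has locally finite perimeter and its unit normal is the trace of a stationary $W^{1,k}$ vector field. Only measurability is assumed. For $k\leq d$, the marginals of order $k+1$ that appear in this condition also give the Minkowski functional of order $d-k$. For $k=d$ the boundary is a topological manifold, and the integral bounds the Betti numbers of a bounded set. For $k=2$ the condition involves only the covariance, and in the plane it characterises the sets bounded by finitely many disjoint Weil--Petersson curves.
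\end{abstract}

\textbf{keywords:} Euler characteristic, intrinsic volumes, covariogram, random measurable sets, Weil--Petersson curves

\section*{Introduction}

The volume fraction of a stationary random set $Z\subseteq\R^d$ is the probability that it contains a given point. Its specific perimeter is a derivative of the probability that it contains two points. In the form given by Galerne \cite{Gal}, which comes from the theory of functions of bounded variation (see also \cite{BBM,Dav}), the second statement needs no regularity assumption: the covariance is Lipschitz if and only if the specific perimeter is finite. So the two-point marginals do two things. They decide whether the perimeter exists, and they give its value.

The remaining Minkowski functionals, down to the Euler characteristic, are integrals of curvature. Lachi\`eze-Rey \cite{LR1} expressed the Euler characteristic of a planar set with $\mathcal C^{1,1}$ boundary through its three-point covariogram. He deduced a formula for random sets, and asked about higher dimensions and the other Minkowski functionals. In that work, and in the results on excursion sets \cite{AT,BD,LR2}, the regularity of the realisations is a hypothesis. It comes with moment conditions that are not expressed through marginals of a fixed order. What is missing is the first half of Galerne's theorem: a way to decide from the marginals that the set has curvature at all. This paper gives such a criterion, in necessary and sufficient form.

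\section*{Approach}

A half-space and its complement are both convex, and this property can be tested with finitely many points. Draw $x_1,\dots,x_k$ independently and uniformly in a ball of radius $r$, and let $x_0$ be a random convex combination of them (Definition \ref{def:test}). Put
\[
q_k(r)=\P\big(\one_Z(x_1)=\dots=\one_Z(x_k)\neq\one_Z(x_0)\big).
\]
This number depends only on the marginals of order $k+1$ near the diagonal. Our main result, Theorem \ref{th:main}, states that for every stationary random measurable set and every $k\geq2$,
\begin{equation}\label{eq:intro}
\int_0^1\frac{q_k(r)}{r^{k+1}}\,dr<\infty
\quad\Longleftrightarrow\quad
\begin{array}{l}
Z\text{ has locally finite perimeter and its normal extends}\\
\text{to a stationary field }N\text{ with }\E|\nabla N|^k<\infty.
\end{array}
\end{equation}
The same holds for bounded sets, random or not.

The class on the right is the natural one for the intrinsic volume $V_{d-k}$. By the Steiner formula, $V_{d-k}$ of a regular set is proportional to the integral over the set of the sum of the principal $k\times k$ minors of $\nabla N$, and this sum has degree $k$ in $\nabla N$. Theorem \ref{th:mink} shows that throughout the class this integral does not depend on $N$, and that
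\[
V_{d-k}(Z)=\lim_{\eps\to0}\eps^{-k}\int K_k(z_0,\dots,z_k)\,\P(\eps z_0,\dots,\eps z_k\in Z)\,dz_0\cdots dz_k
\]
for an explicit smooth kernel $K_k$. For $k=d$, condition \eqref{eq:intro} forces the boundary to be a manifold. For bounded sets it also makes the Betti numbers integrable, and the limit is then the mean Euler characteristic. For $k>d$ the boundary is of class $\mathcal C^{1,1-d/k}$, which gives a Kolmogorov-type criterion for random sets.

The key step is a stability estimate with optimal exponent (Theorem \ref{th:stab}). If the test fails with probability $\delta$ in a ball, then in a smaller ball the set is within $C\delta^{1/k}$ of a half-space.

\section*{Discussion}

For smooth interfaces, the relation between curvature and the expansion of the covariance goes back to Kirste and Porod \cite{KP}. Several recent works study the deviation of the covariogram from its tangent at the origin. O'Hara and Solanes \cite{OS} obtain from it a M\"obius invariant energy of smooth planar domains, closely related to our integral for $k=d=2$. Muratov and Simon \cite{MS} obtain the elastic energy of planar sets as a limit of energies of this type. Daneri and Runa \cite{DR} treat arbitrary sets, with the weight $t^{-3}$ of Corollary \ref{cor:cov} replaced by $t^{-4}$ or a more singular power; the boundary must then consist of hyperplanes. Svane \cite{Sva} estimates the integrated mean curvature of regular sets from a blurred indicator, which is close in spirit to Theorem \ref{th:mink}.

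We pass through flatness coefficients in the style of Dorronsoro \cite{Dor} and Jones \cite{Jon}. Bishop \cite{Bis} used such coefficients to characterise Weil--Petersson curves among Jordan curves. Blatt and Kolasi\'nski \cite{BK} characterised fractional Sobolev regularity of $\mathcal C^1$ submanifolds by a multipoint curvature energy. Those energies are computed on a boundary that is given in advance. Here the points are sampled in the volume, and the boundary is not assumed to have any topological structure or density bounds. The idea of testing for half-spaces through the convexity of both phases is that of the monotone sets of Cheeger, Kleiner and Naor \cite{CKN}. To our knowledge, the equivalence \eqref{eq:intro} is new for each $k\geq2$.

One consequence concerns realisability \cite{GLR}. If one stationary set satisfies \eqref{eq:intro}, so does every stationary measurable set with the same marginals of order $k+1$. In the plane, any stationary set with the covariance of a smooth Gaussian excursion set is therefore bounded by disjoint curves, up to a null set.

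The class \eqref{eq:intro} does not contain sets with edges, so Boolean models are outside its scope. We also do not claim that the order of the marginals used in the criterion is minimal.

\subsection*{Plan}

Section \ref{sec:det} introduces the test and states the deterministic results. Section \ref{sec:random} contains the characterisation, the formula for the Minkowski functionals, and examples. The proofs are in Section \ref{sec:proofs}.

\section{Flatness and topology of measurable sets}\label{sec:det}

\paragraph{Some notation} Throughout, $d\geq2$ and $k\geq2$ are integers and $F\subseteq\R^d$ is measurable. We write $|A|$ for Lebesgue measure, $B(x,r)$ for the closed ball, and $\kappa_j$ for the volume of the unit ball of $\R^j$. The constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $d$, $k$ and the mollifier fixed in Section \ref{sec:random}.

\subsection{A test for half-spaces}

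\begin{definition}\label{def:test}
Let $\Delta=\{\lambda\in\R^k:\lambda_i\geq\frac1{2k},\ \sum_i\lambda_i=1\}$, with its uniform probability measure $d\lambda$. Given $x_1,\dots,x_k\in\R^d$ and $\lambda\in\Delta$, put $x_0=\sum_i\lambda_ix_i$. The \emph{test fails} if
\[
\one_F(x_1)=\dots=\one_F(x_k)\neq\one_F(x_0).
\]
For a convex body $K$, let $D(F;K)$ be the measure of the subset of $K^k\times\Delta$ on which the test fails. Define
\[
\delta_k(x,r)=\frac{D(F;B(x,r))}{|B(x,r)|^k},\qquad
\beta(x,r)=\min_H\frac{|(F\sd H)\cap B(x,r)|}{|B(x,r)|},
\]
where $H$ ranges over all half-spaces, including those that contain or miss the ball.
\end{definition}

These quantities are unchanged if $F$ is modified on a null set or replaced by $F^c$. For an invertible affine map $T$ we have $D(TF;TK)=|\det T|^kD(F;K)$.

\begin{theorem}\label{th:stab}
For every measurable set and all $x,r$, we have $\beta(x,r)^k\lesssim\delta_k(x,6r)$.
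\end{theorem}

The exponent is optimal. At a boundary point of the unit ball, $\beta(x,r)$ is of order $r$ as $r\to0$, while $\delta_k(x,6r)\lesssim r^k$ by Lemma \ref{lm:upper}.

\subsection{Normal fields}

If $F$ has locally finite perimeter, we write $\mu=|D\one_F|$ for its perimeter measure and $\nu$ for its outer normal, so that $D\one_F=-\nu\mu$; see \cite{AFP}.

\begin{definition}
A \emph{normal field} of a set $F$ of locally finite perimeter is a vector field $N\in W^{1,k}_{\rm loc}(\R^d;\R^d)$ such that $|N|\leq1$ and
\begin{equation}\label{eq:normal}
\int_F\dv(\psi N)\,dx=\int\psi\,d\mu,\qquad\psi\in\mathcal C^1_c(\R^d).
\end{equation}
\end{definition}

This says that $N$ has trace $\nu$ on the reduced boundary; see the proof of Lemma \ref{lm:trace}. For a $d\times d$ matrix $A$, let $\sigma_j(A)$ be the sum of its principal $j\times j$ minors.

\begin{example}\label{ex:steiner}
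Let $F$ be a compact domain with $\mathcal C^{1,1}$ boundary. Cutting off the gradient of the signed distance gives a Lipschitz normal field $N$. For small $t>0$ the map $x\mapsto x+tN(x)$ sends $F$ bijectively onto its parallel set, whose volume is therefore $\sum_jt^j\int_F\sigma_j(\nabla N)$. By the Steiner formula,
\[
\int_F\sigma_k(\nabla N)\,dx=\kappa_kV_{d-k}(F),\qquad k\leq d.
\]
\end{example}

\subsection{Bounding the Betti numbers}

Let $F^\circ$ be the open set of points $x$ such that $|B(x,r)\setminus F|=0$ for some $r>0$. Denote by $b_i$ the Betti numbers, and put $\chi=\sum_i(-1)^ib_i$.

\begin{theorem}\label{th:top}
Let $k\geq d$, and assume that $\int_0^1\int_K\delta_k(x,r)\,dx\,r^{-k-1}dr<\infty$ for every compact set $K$.
\begin{itemize}
\item[(i)] We have $|F\sd F^\circ|=0$, and $\partial F^\circ$ is a topological hypersurface. It is of class $\mathcal C^{1,1-d/k}$ if $k>d$.
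\item[(ii)] If $k=d$ and $F$ is bounded, then
\[
\sum_ib_i(F^\circ)\lesssim\int_0^\infty\!\!\int_{\R^d}\delta_d(x,r)\,dx\,\frac{dr}{r^{d+1}}<\infty.
\]
Moreover $\int_F\det\nabla N_F=\kappa_d\,\chi(F^\circ)$, where $N_F$ is the normal field constructed in Lemma \ref{lm:ext}.
\end{itemize}
\end{theorem}

\section{Random sets}\label{sec:random}

A random measurable set is a set $Z$ whose indicator is jointly measurable on $\Omega\times\R^d$; see \cite{GLR}. We treat two cases together.
\begin{itemize}
\item \emph{Stationary case.} The law of $Z$ is translation invariant. A random field $g$ is \emph{admissible} if it is jointly stationary with $Z$, and $\mean g=\E\int_{[0,1]^d}g$.
\item \emph{Bounded case.} $Z$ lies in a deterministic ball. A field is \emph{admissible} if it vanishes outside a deterministic ball, and $\mean g=\E\int_{\R^d}g$. This includes deterministic bounded sets.
\end{itemize}
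The \emph{mean polyvariogram} $p(z_0,\dots,z_k)=\mean{\prod_i\one_Z(\cdot+z_i)}$ is the marginal $\P(z_0,\dots,z_k\in Z)$ in the first case and $\E|\bigcap_i(Z-z_i)|$ in the second. Put
\[
q_k(r)=\mean{\delta_k(\cdot,r)}.
\]
With $f_i=\one_Z(x_i)$, the indicator of failure is $(1-f_0)\prod_{i\geq1}f_i+f_0\prod_{i\geq1}(1-f_i)$. So $q_k$ involves at most $k+1$ points at a time, and at most $k$ when $k$ is even.

\begin{theorem}\label{th:main}
Let $Z$ be a stationary or bounded random measurable set in $\R^d$, and let $k\geq2$. The following are equivalent.
\begin{itemize}
\item[(i)] $\int_0^1q_k(r)\,r^{-k-1}dr<\infty$.
\item[(ii)] $\int_0^1\mean{\beta(\cdot,r)^k}\,r^{-k-1}dr<\infty$.
\item[(iii)] Almost surely $Z$ has locally finite perimeter, and it has an admissible normal field $N$ with $\mean{|\nabla N|^k}<\infty$.
\end{itemize}
In the stationary case the two integrals and $\inf_N\mean{|\nabla N|^k}$, each increased by $1$, are comparable, with constants depending only on $d$ and $k$.
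\end{theorem}

We call $Z$ \emph{$k$-curved} when these conditions hold. By (iii), a $k$-curved set is $j$-curved for $2\leq j\leq k$.

\paragraph{Notation} Fix a smooth radial probability density $\varphi$, positive on the open unit ball and zero outside it. Put $\varphi_r=r^{-d}\varphi(\cdot/r)$ and $\Phi(s)=\int_{\{z_1<s\}}\varphi$. Let $\sigma(A_1,\dots,A_k)$ be the symmetric multilinear form with $\sigma(A,\dots,A)=\sigma_k(A)$, and set
\[
K_k(z_0,\dots,z_k)=\frac{(-1)^k}{\kappa_k\int_{\R}(\Phi')^{k+1}}\;\varphi(z_0)\,\sigma\big(\nabla^2\varphi(z_1),\dots,\nabla^2\varphi(z_k)\big).
\]

\begin{theorem}\label{th:mink}
Let $2\leq k\leq d$ and let $Z$ be $k$-curved. For every $N$ as in Theorem \ref{th:main}(iii),
\begin{equation}\label{eq:mink}
\lim_{\eps\to0}\eps^{-k}\int K_k(z_0,\dots,z_k)\,p(\eps z_0,\dots,\eps z_k)\,dz_0\cdots dz_k=\frac{\mean{\one_Z\,\sigma_k(\nabla N)}}{\kappa_k}.
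\end{equation}
\end{theorem}

We denote the common value by $V_{d-k}(Z)$.

\begin{remark}
For bounded regular sets this is the usual intrinsic volume, by Example \ref{ex:steiner}. Suppose now that $Z$ is stationary and $k$-curved, with $\mathcal C^{1,1}$ boundary. Let $s_{k-1}$ be the elementary symmetric function of order $k-1$ of the principal curvatures. The divergence theorem gives
\[
\int_Z\big[\psi\,\sigma_k(\nabla N)+\sigma(N\otimes\nabla\psi,\nabla N,\dots,\nabla N)\big]dx=\frac1k\int\psi\,s_{k-1}\,d\mu,\qquad\psi\in\mathcal C^1_c,
\]
first for locally Lipschitz $N$ with trace $\nu$, then for all normal fields by density. The second term on the left has mean zero. So $V_{d-k}(Z)$ is the usual density of the curvature measure whenever that measure has finite mean total variation on the unit cube.
\end{remark}

\begin{corollary}\label{cor:euler}
Let $Z$ be $d$-curved. Almost surely $|Z\sd Z^\circ|=0$ and $\partial Z^\circ$ is a topological hypersurface.
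\begin{itemize}
\item[(i)] In the bounded case, $\E\sum_ib_i(Z^\circ)\lesssim\int_0^\infty q_d(r)r^{-d-1}dr<\infty$ and $V_0(Z)=\E\chi(Z^\circ)$.
\item[(ii)] In the stationary case, if the components $A$ of $Z^\circ$ are bounded, then $V_0(Z)=\E\sum_A\chi(A)$, the sum being over the components with centroid in $[0,1)^d$.
\end{itemize}
\end{corollary}

For $k=2$ the criterion has a simpler form. Let $\gamma(t)$ be the average of $\mean{|\one_Z(\cdot+tv)-\one_Z|}$ over unit vectors $v$. It is determined by the covariance, or by the mean covariogram. By \cite{Gal}, $a=\lim_{t\to0}\gamma(t)/t$ exists in $[0,\infty]$, equals $\sup_t\gamma(t)/t$, and is a constant multiple of the mean or specific perimeter.

\begin{corollary}\label{cor:cov}
In every dimension, $Z$ is $2$-curved if and only if
\begin{equation}\label{eq:cov}
a<\infty\qquad\text{and}\qquad\int_0^1\frac{at-\gamma(t)}{t^3}\,dt<\infty.
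\end{equation}
A deterministic bounded measurable subset of $\R^2$ satisfies \eqref{eq:cov} if and only if it agrees almost everywhere with an open set whose boundary is a finite disjoint union of Weil--Petersson curves.
\end{corollary}

In the plane, then, the single condition \eqref{eq:cov} on the covariance ensures that the mean Euler characteristic $V_0(Z)$ exists and is given by the three-point marginals.

\begin{example}
\begin{itemize}
\item[(i)] \emph{Gaussian excursions.} Let $G$ be a stationary Gaussian field with arbitrary mean, $\mathcal C^2$ paths and non-degenerate gradient, and let $Z=\{G\geq0\}$. Almost surely $0$ is a regular value \cite{AT}. Take a smooth $\Theta:\R\to[0,1]$ supported in $[-1,1]$ with $\Theta(0)=1$. Then $N=-\Theta(G/|\nabla G|)\nabla G/|\nabla G|$ is a normal field, and
\[
|\nabla N|\lesssim\big(1+|\nabla^2G|/|\nabla G|\big)\one_{\{|G|\leq|\nabla G|\}}.
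\]
Since $\nabla G(0)$ is independent of $(G(0),\nabla^2G(0))$, the mean of $|\nabla N|^k$ is at most a multiple of $1+\E|\nabla G(0)|^{1-k}$. Hence $Z$ is $d$-curved.
\item[(ii)] \emph{Separated balls.} Let $F$ be a bounded union of balls of radii $\rho_i\leq1$ whose doubles are disjoint. Conditions (ii) and (iii) show that $F$ is $k$-curved if and only if $\sum_i\rho_i^{d-k}<\infty$. For $k=d$ this says exactly that there are finitely many balls. For $k<d$ there may be infinitely many, so the hypothesis $k\geq d$ of Theorem \ref{th:top} cannot be weakened.
\item[(iii)] \emph{Edges.} For a cube, $\mean{\beta(\cdot,r)^k}$ is at least of order $r^2$, so a cube is not $k$-curved for any $k\geq2$.
\end{itemize}
\end{example}

\section{Proofs}\label{sec:proofs}

Put $u_r=\one_F*\varphi_r$. For a half-space $H$, let $s$ be the signed distance to $\partial H$, positive in $H$, so that $\one_H*\varphi_\rho=\Phi(s/\rho)$. Note that $\Phi'>0$ on $(-1,1)$. For $r/4\leq\rho\leq r$ and any derivative $\partial$ of order $m\leq2$ in $(x,\rho)$,
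\begin{equation}\label{eq:compare}
|\partial u_\rho(x)|\lesssim r^{-m},\qquad
\big|\partial\big(u_\rho(x)-\Phi(s(x)/\rho)\big)\big|\lesssim r^{-m-d}\,|(F\sd H)\cap B(x,r)|.
\end{equation}
We call $H$ \emph{optimal} for $B(x,r)$ if it attains $\beta(x,r)$ and $\partial H$ meets the ball. Such an $H$ always exists. We also use repeatedly that
\begin{equation}\label{eq:mono}
\beta(x,r)\leq(\rho/r)^d\beta(y,\rho)\qquad\text{if }B(x,r)\subseteq B(y,\rho).
\end{equation}

\subsection{Proof of Theorem \ref{th:stab}}

We begin with a qualitative statement. The compactness in it comes from averaging over $\lambda$, as in the velocity averaging lemma \cite{GLPS}.

\begin{lemma}\label{lm:compact}
Let $K$ be a convex body. For each $\eta>0$ there is $\eps>0$ such that $D(F;K)\leq\eps$ implies $|(F\sd H)\cap K|\leq\eta$ for some half-space $H$.
\end{lemma}

\begin{proof}
Let $F_n\subseteq K$ satisfy $D(F_n;K)\to0$, and assume $\one_{F_n}\to g$ weakly in $L^2$. It suffices to show that $g=\one_{H\cap K}$ for a half-space $H$, because weak convergence of indicators to an indicator is strong.

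Put $Af(x_1,\dots,x_k)=\int_\Delta f(\sum_i\lambda_ix_i)\,d\lambda$ and $g_n=\one_{F_n}-g$. Write $x_i=x_1+h_i$ for $i\geq2$ and apply Plancherel's theorem in $x_1$. This gives $\|Ag_n\|^2_{L^2(K^k)}\leq\int|\hat g_n|^2m$, where
\[
m(\zeta)=\int_{|h_i|\leq\operatorname{diam}K}\Big|\int_\Delta e^{2\pi i\zeta\cdot\sum_{i\geq2}\lambda_ih_i}\,d\lambda\Big|^2dh_2\cdots dh_k.
\]
The function $m$ is bounded and radial. It tends to $0$ at infinity by the Riemann--Lebesgue lemma and dominated convergence. The $\hat g_n$ are bounded in $L^2\cap L^\infty$ and tend to $0$ pointwise. Hence $Ag_n\to0$ in $L^2(K^k)$. Since $\prod_i\one_{F_n}(x_i)$ converges weakly to $\prod_ig(x_i)$, we obtain
\[
\int_\Delta\int_{K^k}g(x_1)\cdots g(x_k)\Big(1-g\big(\textstyle\sum_i\lambda_ix_i\big)\Big)\,dx\,d\lambda=0.
\]
The inner integral is non-negative and continuous in $\lambda$, so it vanishes at $\lambda=(1/k,\dots,1/k)$. Thus $g=1$ a.e.\ on the open set $U=\{x:g^{*k}(kx)>0\}$.

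If $p_1,\dots,p_k$ are density points of $\{g>0\}$, then $g^{*k}(\sum_ip_i)>0$, so their average lies in $U$. Taking the $p_i$ equal shows that $g=\one_U$ a.e. It also follows that $(p+(k-1)p')/k\in U$ for all $p,p'\in U$. So $\overline U$ is convex, and since $U$ is open and dense in $\overline U$, each interior point of $\overline U$ is such a combination. Hence $U$ is convex.

In the same way $\one_K-g$ is the indicator of an open convex set. The two convex sets are disjoint and fill $K$ up to a null set. A separating hyperplane gives $H$.
\end{proof}

To prove the theorem, take $r=1$ and $x=0$. Let $\eta$ be a small constant. There is nothing to prove unless $\delta_k(0,6)$ is small, so by Lemma \ref{lm:compact} we may assume that $|(F\sd H_0)\cap B(0,6)|\leq\eta$ for a half-space $H_0$.

\textbf{(i)} Suppose $\dist(0,\partial H_0)\geq2$. Passing to the complement if necessary, we have $|F\cap B(0,2)|\leq\eta$. Fix $x_0\in F\cap B(0,1)$ and $\lambda\in\Delta$. Draw $x_2,\dots,x_k$ uniformly in $B(x_0,1/(2k))$ and define $x_1$ by $x_0=\sum_i\lambda_ix_i$. Each of $x_1,\dots,x_k$ lies in $B(0,2)$ and has a density bounded by $C$. So the test fails with probability at least $1-Ck\eta\geq1/2$. Integrating over $x_0$ and $\lambda$ gives $\delta_k(0,6)\gtrsim|F\cap B(0,1)|\gtrsim\beta(0,1)$, which is enough.

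\textbf{(ii)} Otherwise choose new coordinates in which $H_0=\{x_d<0\}$ and the centre of the balls is on the vertical axis. Let $B'$ be the unit ball of $\R^{d-1}$. The cylinder $K=B'\times[-3,3]$ lies between the balls of radii $1$ and $6$. Let $H$ minimise $|(F\sd H)\cap K|$, and put
\[
E=(F\sd H)\cap K,\qquad m=|E|\leq\eta.
\]
We may assume $m>0$, and we must show that $D(F;K)\gtrsim m^k$. Since $H$ is close to $H_0$, we have $H=\{t<0\}$, where $t=x_d-\ell(x')$ and $\ell$ is affine with $|\ell|\leq1$ on $B'$.

We first control the part of $E$ that is far from $\partial H$. Let $L\geq1$, and take $x_1\in E$ with $t(x_1)=\tau\geq Lm$. Draw $x_2,\dots,x_k$ uniformly in the layer
\[
S=\{x'\in B',\ -\tau/(4k)<t<0\}\subseteq K.
\]
For every $\lambda\in\Delta$ we have $t(x_0)>0$. So the test fails unless one of $x_0,x_2,\dots,x_k$ lies in $E$. Each of these points has density at most $(2k)^d/|S|$, and $|S|\gtrsim Lm$. Fix $L$ so large that the test fails with probability at least $1/2$. The case $t(x_1)\leq-Lm$ is symmetric. Integrating over $x_1$,
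\begin{equation}\label{eq:far}
D(F;K)\gtrsim m^{k-1}\,|E\cap\{|t|\geq Lm\}|.
\end{equation}

Now suppose that $D(F;K)\leq\eps m^k$. By \eqref{eq:far}, $|E\cap\{|t|\geq Lm\}|\leq C\eps m$. We may take $\eta\leq1/L$. Then the affine map $T(x)=(x',t/m)$ sends $K_m=K\cap\{|t|\leq2Lm\}$ onto the fixed cylinder $K'=B'\times[-2L,2L]$, and $D(TF;K')\leq\eps$. Lemma \ref{lm:compact} gives a half-space $H'$ with
\[
|(F\sd H')\cap K_m|\leq\omega(\eps)m,\qquad\text{where }\omega(\eps)\to0\text{ as }\eps\to0.
\]
On the two end pieces $B'\times\{L\leq|x_d|\leq2L\}$, the half-spaces $TH'$ and $TH$ differ by a set of measure at most $\omega(\eps)+C\eps$. For small $\eps$ this forces $TH'$ to be the subgraph of an affine function of modulus less than $2L$ on $B'$. So $H'$ and $H$ agree on $K\setminus K_m$, and
\[
|(F\sd H')\cap K|\leq(\omega(\eps)+C\eps)\,m<m.
\]
This contradicts the choice of $H$. Hence $D(F;K)>\eps m^k$ for a fixed $\eps>0$. \qed

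\subsection{Proof of Theorem \ref{th:main}}

Theorem \ref{th:stab} gives (i)$\Rightarrow$(ii). In this implication and in those below, radii in a compact subinterval of $(0,\infty)$ contribute a finite amount, which is $O(1)$ in the stationary case. The last assertion of the theorem follows from the estimates we prove.

\paragraph{(ii) implies (i)} We bound $\delta_k$ by a weighted distance to a half-space, and then bound the weight by the coefficients $\beta$ at smaller scales.

\begin{lemma}\label{lm:upper}
For every half-space $H$, $\ \delta_k(x,r)\lesssim r^{-d}\int_{(F\sd H)\cap B(x,r)}|s(y)/r|^{k-1}dy$.
\end{lemma}

\begin{proof}
Take $r=1$. By symmetry, consider only failures with $x_1,\dots,x_k\in F$ and $x_0\notin F$. Put $s_i=s(x_i)$ for $i\geq1$, $s_0=-s(x_0)$ and $\lambda_0=1$. Then $\sum_{i=0}^k\lambda_is_i=0$. Outside a null set, the smallest value $s_j$ is therefore negative, so $x_j\in F\sd H$, and $|s_i|\leq4k|s_j|$ for all $i$. Any $k$ of the $k+1$ points can serve as integration variables, with a Jacobian bounded above and below. Use $x_j$ and $k-1$ others. Each of the others is confined to a part of the ball of volume $O(|s(x_j)|)$.
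\end{proof}

\begin{lemma}\label{lm:depth}
Let $H$ be a half-space. Let $y$ be a density point of $F^c$ lying in $H$, or a density point of $F$ lying outside $H$. Then for $r>0$,
\[
\min(|s(y)|/r,1)\lesssim r^{-d}|(F\sd H)\cap B(y,r)|+\sup_{j\geq0}\beta(y,2^{-j}r).
\]
If the supremum is at most $c$, it can be replaced by $\sum_{j\geq0}2^{-j}\beta(y,2^{-j}r)$.
\end{lemma}

\begin{proof}
The second assertion implies the first. By symmetry let $y$ be a density point of $F^c$. Write $r_j=2^{-j}r$ and $\beta_j=\beta(y,r_j)$. Let $\Psi$ be the Lipschitz function on $[0,1]$ with $\Psi(\Phi(t))=\max(-\frac12,\min(t,\frac12))$, and put $a_j=r_j\Psi(u_{r_j}(y))$. Apply \eqref{eq:compare} to $u_{r_j}$ and $u_{r_{j+1}}$, with a half-space optimal for $B(y,r_j)$. This gives
\[
a_{j+1}\geq\min(a_j,r_j/4)-C_0r_j\beta_j.
\]
Put $S_j=C_0\sum_{i\geq j}r_i\beta_i$. If $\sup_i\beta_i<1/(8C_0)$ then $S_j<r_j/4$, so $a_{j+1}\leq S_{j+1}$ implies $a_j\leq S_j$. Since $a_j<0$ for large $j$, we get $a_0\leq S_0$. Finally, \eqref{eq:compare} for $H$ gives $a_0\geq\min(s(y),r/2)-Cr^{1-d}|(F\sd H)\cap B(y,r)|$.
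\end{proof}

Let $H$ be optimal for $B(x,2r)$, so that $|s|\leq3r$ on $B(x,r)$, and let $r_j=2^{-j}r$. By Lemma \ref{lm:depth}, almost every $y\in(F\sd H)\cap B(x,r)$ satisfies either $|s(y)|\lesssim r\beta(x,2r)$, or $|s(y)|\lesssim r\beta(y,r_j)$ for some $j$. In the second case \eqref{eq:mono} gives $|s(y)|\leq Cr\beta(z,2r_j)$ for every $z\in B(y,r_j)$. For fixed $z$,
\[
\int_{B(z,r_j)}|s(y)/r|^{k-1}\one_{\{|s(y)|\leq Cr\beta(z,2r_j)\}}\,dy\lesssim r_j^{d-1}r\,\beta(z,2r_j)^k.
\]
Averaging over $z\in B(y,r_j)$ and using Lemma \ref{lm:upper}, we find
\[
\delta_k(x,r)\lesssim\beta(x,2r)^k+\sum_{j\geq0}2^jr^{-d}\int_{B(x,2r)}\beta(z,2r_j)^k\,dz.
\]
Hence $q_k(r)\lesssim\sum_j2^j\mean{\beta(\cdot,2^{1-j}r)^k}$. Integration against $r^{-k-1}dr$ produces the series $\sum_j2^{j(1-k)}$, which converges. This proves (i).

\paragraph{(ii) implies (iii)} From now on $r_j=2^{-j}$, $\beta_j=\beta(\cdot,r_j)$ and
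\[
G_F=\Big(\sum_{j\geq0}(\beta_j/r_j)^k\Big)^{1/k}.
\]
By \eqref{eq:mono}, condition (ii) is equivalent to $\mean{G_Z^k}<\infty$. So it suffices to apply the next lemma to each realisation.

\begin{lemma}\label{lm:ext}
If $G_F\in L^k_{\rm loc}$, then $F$ has locally finite perimeter and a normal field $N_F$ with $|\nabla N_F|\lesssim1+G_F$. This field vanishes at distance more than $1$ from $F$. The map $F\mapsto N_F$ is measurable and commutes with translations.
\end{lemma}

\begin{proof}
At each point we use the normal of the smoothed set at the smallest scale at which both phases are visible.

Let $\Theta:\R\to[0,1]$ be smooth, equal to $1$ on $[\Phi(-\frac12),\Phi(\frac12)]$, and supported in $I=[\Phi(-\frac23),\Phi(\frac23)]$. Let $\Pi$ be a smooth map from $\R^d$ to the closed unit ball with $\Pi(v)=v/|v|$ whenever $|v|\geq\frac12\min_{|t|\leq3/4}\Phi'(t)$. Starting from $N_{-1}=0$, define
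\[
\theta_j=\Theta(u_{r_j}),\qquad n_j=\Pi(-r_j\nabla u_{r_j}),\qquad N_j=(1-\theta_j)N_{j-1}+\theta_jn_j.
\]
Then $|N_j|\leq1$ and $|\nabla N_j|\leq|\nabla N_{j-1}|+C/r_j$, whence $|\nabla N_j|\lesssim1/r_j$. Outside the closed set $S_j=\{u_{r_j}\in I\}$ we have $N_j=N_{j-1}$. We claim that
\begin{equation}\label{eq:gradNj}
|\nabla N_j(x)|\lesssim\beta_{j-1}(x)/r_j,\qquad x\in S_j,\ j\geq1.
\end{equation}
We may assume that $\beta_{j-1}(x)$ is small. Let $H$ be optimal for $B(x,r_{j-1})$, with outer normal $n$. By \eqref{eq:compare}, $|s(x)|\leq\frac34r_j=\frac38r_{j-1}$. So $\theta_{j-1}=1$ and $N_{j-1}=n_{j-1}$ near $x$, and
\[
\nabla N_j=(1-\theta_j)\nabla n_{j-1}+\theta_j\nabla n_j+(n_j-n_{j-1})\otimes\nabla\theta_j.
\]
For the set $H$ itself, $n_{j-1}$ and $n_j$ would both be constant and equal to $n$ near $x$. So \eqref{eq:compare} gives $|n_i-n|+r_j|\nabla n_i|\lesssim\beta_{j-1}$ at $x$ for $i=j-1,j$. This proves \eqref{eq:gradNj}.

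By induction, $\sup_j|\nabla N_j|\lesssim1+G_F$. A Lebesgue point $x$ of $\one_F$ belongs to finitely many $S_j$, so $N_j(x)$ and $\nabla N_j(x)$ are eventually constant. By dominated convergence, $N_j$ converges in $W^{1,k}_{\rm loc}$ to a field $N_F$.

It remains to check \eqref{eq:normal}. We claim that everywhere
\begin{equation}\label{eq:align}
\big|\,|\nabla u_{r_{j+2}}|+N_j\cdot\nabla u_{r_{j+2}}\big|\lesssim\beta_j/r_j.
\end{equation}
Again assume that $\beta_j(x)$ is small, and let $H$ be optimal for $B(x,r_j)$. If $|s(x)|\geq r_j/4$, then $\nabla u_{r_{j+2}}(x)=O(\beta_j/r_j)$. Otherwise $\theta_j(x)=1$ and $N_j(x)=n+O(\beta_j)$, while $-\nabla u_{r_{j+2}}(x)$ is a non-negative multiple of $n$ up to $O(\beta_j/r_j)$. This proves \eqref{eq:align}. Its right side tends to $0$ in $L^k_{\rm loc}$, so for $\psi\in\mathcal C_c^1$,
\[
\int\psi\,|\nabla u_{r_{j+2}}|=\int u_{r_{j+2}}\dv(\psi N_j)+o(1)\longrightarrow\int_F\dv(\psi N_F).
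\]
Thus $F$ has locally finite perimeter, and the left side tends to $\int\psi\,d\mu$ by \cite[Theorem 2.2]{AFP}.
\end{proof}

\paragraph{(iii) implies (ii)} Let $N$ be a normal field of $F$. Write $m(x,r)$ for the mean of $|\nabla N|$ on $B(x,r)$. Write $\alpha(x,r)$ for the smaller of the volume fractions of $F$ and $F^c$ in that ball. The relative isoperimetric inequality gives
\begin{equation}\label{eq:iso}
\beta(x,r)\leq\alpha(x,r)\lesssim\big(r^{1-d}\mu(B(x,r))\big)^{d/(d-1)}.
\end{equation}

\begin{lemma}\label{lm:trace}
Let $v$ be the mean of $N$ on $B(x,2r)$. Then
\begin{itemize}
\item[(a)] $\int_{B(x,r)}|\nu-v|\,d\mu\lesssim r^dm(x,2r)$,
\item[(b)] $\mu(B(x,r))\lesssim r^dm(x,2r)+r^{d-1}\alpha(x,2r)$,
\item[(c)] $\beta(x,r)\lesssim r\,m(x,4r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi$ be a standard cutoff between $B(x,r)$ and $B(x,2r)$, and let $N^\rho=N*\varphi_\rho$. As $\rho\to0$,
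\[
\int\psi\,N^\rho\cdot\nu\,d\mu=\int_F\dv(\psi N^\rho)\longrightarrow\int\psi\,d\mu.
\]
Since $|N^\rho-\nu|^2\leq2(1-N^\rho\cdot\nu)$, it follows that $N^\rho\to\nu$ in $L^2(\psi\mu)$. Identity \eqref{eq:normal} extends to Lipschitz test functions. Apply it to $\psi|N^\rho-v|$ and let $\rho\to0$. The left side of (a) is then at most $C\int_{B(x,2r)}(|\nabla N|+|N-v|/r)$, and Poincar\'e's inequality gives (a).

For (b), apply \eqref{eq:normal} to $\psi$, and note that $\int_F\dv(\psi N)=-\int_{F^c}\dv(\psi N)$.

For (c), take $r=1$ and put $a=m(x,4)$. Apply (a) in $B(x,2)$, and let $n$ be a unit vector closest to the corresponding mean $v$. Since $|\nu|=1$ we have $|\nu-n|\leq2|\nu-v|$, so $\int_{B(x,2)}|\nu-n|\,d\mu\lesssim a$. Consider the cylinder with axis $n$ circumscribed about $B(x,1)$. In it, the derivatives of $\one_F$ orthogonal to $n$ have mass $O(a)$, and so does the positive part of the derivative along $n$. Let $g$ be the average of $\one_F$ over cross-sections. By Poincar\'e's inequality, $g$ is within $O(a)$ of $\one_F$ in $L^1$. It is also uniformly within $O(a)$ of a non-increasing function $\tilde g$ of the height. In the cylinder, $\{\tilde g>1/2\}$ agrees with a half-space $H$, and $|\one_F-\one_H|\leq2|\one_F-\tilde g|$.
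\end{proof}

Let $M(x)=\sup_{r\leq R}m(x,r)$, where $R$ is a sufficiently large dimensional constant. Fix a dyadic cube $Q_0$ of side $1$. For a dyadic cube $Q\subseteq Q_0$ of side $\ell$, put $M_Q=\inf_QM$. If $x\in Q$ and $r$ is comparable to $\ell$, then $m(x,r)\lesssim M_Q$. Let $\mathcal G$ be the family of those $Q$ for which
\[
\ell M_Q<1\qquad\text{and}\qquad\mu(9Q)\geq c\,\ell^{d-1},
\]
with $c$ small. For $Q\notin\mathcal G$ and $x\in Q$ we claim that
\begin{equation}\label{eq:gain}
\beta(x,\ell)\lesssim\min\big(1,(\ell M(x))^{d/(d-1)}\big).
\end{equation}
This is clear if $\ell M_Q\geq1$. Otherwise $\mu(B(x,4\ell))<c\ell^{d-1}$, and $\alpha(x,4\ell)$ is small by \eqref{eq:iso}. So the boundary of a half-space optimal for $B(x,4\ell)$ misses $B(x,2\ell)$. Hence $\alpha(x,2\ell)\lesssim\beta(x,4\ell)\lesssim\ell M(x)$ by (c). Then (b) gives $\mu(B(x,\ell))\lesssim\ell^dM(x)$, and \eqref{eq:iso} gives \eqref{eq:gain}. Summing two geometric series, we see that these scales contribute $O(M(x)^k)$ to $G_F(x)^k$.

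For $Q\in\mathcal G$, (b) gives $\mu(9Q)\lesssim\ell^{d-1}$. The enlarged cubes $9Q'$ of a given side have bounded overlap, so
\[
\sum_{Q'\in\mathcal G,\ Q'\subseteq Q}|Q'|\lesssim\sum_{i\geq0}2^{-i}\ell\,\mu(9Q)\lesssim|Q|.
\]
We now argue as in Carleson's embedding theorem. Apply this bound to the maximal cubes of $\mathcal G$ with $M_Q^k>\tau$, which are disjoint and lie in $\{M^k>\tau\}$, and integrate in $\tau$. We obtain $\sum_{Q\in\mathcal G}|Q|M_Q^k\lesssim\int_{Q_0}M^k$. By (c), $\beta(\cdot,\ell)/\ell\lesssim M_Q$ on $Q$. Altogether, with the maximal theorem,
\[
\int_{Q_0}G_F^k\lesssim\int_{Q_0}M^k\lesssim\int_{Q_0+B(0,R)}|\nabla N|^k.
\]
Take expectations, and sum over $Q_0$ in the bounded case. This gives $\mean{G_Z^k}\lesssim\mean{M^k}\lesssim\mean{|\nabla N|^k}$, which is (ii). \qed

\subsection{Proof of Theorem \ref{th:top}}

\textbf{(i)} By Theorem \ref{th:stab}, the hypothesis also holds with $\beta^k$ in place of $\delta_k$. By \eqref{eq:mono},
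\begin{equation}\label{eq:pointwise}
\beta(x,r)^k\lesssim r^{k-d}\int_{2r}^{3r}\!\!\int_{B(x,r)}\beta(y,\rho)^k\,dy\,\frac{d\rho}{\rho^{k+1}}.
\end{equation}
Hence $\beta(x,r)=o(r^{1-d/k})$ as $r\to0$, locally uniformly in $x$.

Let $\Sigma$ be the complement of $F^\circ\cup(F^c)^\circ$. Let $x\in\Sigma$, and let $H$ be optimal for $B(x,2r)$. By Lemma \ref{lm:depth}, $F$ and $H$ agree a.e.\ in $B(x,r)$ outside a slab of width $o(r^{2-d/k})$ about $\partial H$. The points of $\Sigma$ in the open ball, including $x$, lie in this slab. Conversely, a segment crossing the slab joins $F^\circ$ to $(F^c)^\circ$, so it meets $\Sigma$.

It follows that $F$ has density $1/2$ at each point of $\Sigma$. So $|\Sigma|=0$, $|F\sd F^\circ|=0$ and $\Sigma=\partial F^\circ$. It also follows that in $B(x,r)$, the set $\Sigma$ is within Hausdorff distance $o(r)$ of a hyperplane, locally uniformly in $x\in\Sigma$. By Reifenberg's theorem \cite[Theorem 1.1]{DT}, such a set is locally the image of a hyperplane under a homeomorphism of $\R^d$. If moreover it lies in slabs of width $O(r^{1+\alpha})$ with $0<\alpha<1$, it is a $\mathcal C^{1,\alpha}$ submanifold \cite[Proposition 9.1]{DKT}. This proves (i).

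\textbf{(ii)} Put $\tau=\Phi(1/2)>1/2$ and $A_r=\{u_r\geq\tau\}$. By \eqref{eq:compare} there is $r_*>0$ such that for $r\leq r_*$ we have $\nabla u_r\neq0$ and $\partial_ru_r<0$ wherever $u_r=\tau$. So the $A_r$ are smooth compact domains, and for $r'<r\leq r_*$ the domain $A_{r'}$ is $A_r$ with a collar attached. As $r\to0$, $u_r$ tends to $1$ on $F^\circ$, to $1/2$ on $\Sigma$ and to $0$ elsewhere. Hence the $A_r$ exhaust $F^\circ$, and each has the homology of $F^\circ$.

For large $j$, the field $N_j$ of Lemma \ref{lm:ext} equals the outer unit normal on $\partial A_{r_j}$. By Hopf's theorem the Gauss map has degree $\chi(A_{r_j})$, so $\int_{A_{r_j}}\det\nabla N_j=\kappa_d\chi(F^\circ)$. Since $N_j\to N_F$ in $W^{1,d}$, the formula for $\chi$ follows.

To bound the Betti numbers we count the changes of topology as $r$ varies. Put $U(x,r)=u_r(x)-\tau$. Tile $\R^d\times(0,\infty)$ by boxes $Q\times[\ell,2\ell]$, where $Q$ is a dyadic cube of side $\ell\in2^{\mathbb Z}$ and centre $x_Q$. Call a box \emph{bad} if it contains a point at which $|U|+r|\nabla_xU|<c$. For a half-space this sum is bounded below. So if $c$ is small, \eqref{eq:compare} gives $\beta\gtrsim1$ at such a point. By \eqref{eq:pointwise}, bounded overlap and Theorem \ref{th:stab}, the number $n$ of bad boxes satisfies
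\[
n\lesssim\int_0^\infty\!\!\int_{\R^d}\delta_d(x,r)\,dx\,\frac{dr}{r^{d+1}}.
\]
This is finite, because $\int\delta_d(x,r)\,dx\leq2|F|$ for all $r$.

For each bad box let $\zeta_Q$ be a rescaled copy of a fixed smooth cutoff, equal to $1$ on the box and supported in a slightly larger one. Put
\[
\tilde U=U+\sum_{Q\text{ bad}}\zeta_Q\,\big(a_Q+b_Q\cdot(x-x_Q)/\ell\big),
\]
where the $(a_Q,b_Q)$ are independent and uniform in $[-c',c']^{d+1}$. For a small constant $c'$, all zeros of $(\tilde U,\nabla_x\tilde U)$ lie in bad boxes. On one such box, with the other parameters fixed, the equations for a zero can be written as $(a_Q,b_Q)=\Psi(x,r)$, where $\Psi$ is smooth and $|\nabla\Psi|\lesssim1/\ell$. By the area formula the mean number of zeros in the box is $O(1)$. By Sard's theorem they are almost surely non-degenerate. So we can fix the parameters so that there are $n'\lesssim n$ zeros in all, each non-degenerate.

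At such a zero, $\partial_r\tilde U\neq0$ and $\det\nabla_x^2\tilde U\neq0$. Take $r'\leq r_*$ below the supports of all the $\zeta_Q$. Then $\mathcal S=\{\tilde U=0,\ r\geq r'\}$ is a compact manifold with boundary $\partial A_{r'}$, and $r$ is a Morse function on it with $n'$ critical points. The total Betti numbers of $\mathcal S$ and of $(\mathcal S,\partial\mathcal S)$ are at most $n'$, so that of $\partial A_{r'}$ is at most $2n'$. By Alexander duality, that of $A_{r'}$ is at most $n'$. \qed

\subsection{Proof of Theorem \ref{th:mink}}

We use the conventions $(\nabla X)_{ij}=\partial_jX_i$ and $(a\otimes b)_{ij}=a_ib_j$, and two classical properties of minors (see \cite{Rei} for the second). First, $\sigma$ vanishes when two of its arguments have the form $a\otimes n$, $b\otimes n$, or the form $n\otimes a$, $n\otimes b$. Second, for a Lipschitz function $f$ and bounded fields $X_i\in W^{1,k}_{\rm loc}$, the sum
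\[
f\,\sigma(\nabla X_1,\dots,\nabla X_k)+\sigma(X_1\otimes\nabla f,\nabla X_2,\dots,\nabla X_k)
\]
is the divergence of the field with components $f\sigma(X_1\otimes e_j,\nabla X_2,\dots,\nabla X_k)$. In each application below this field is admissible, and it and both summands have finite mean. So its divergence has mean zero:
\begin{equation}\label{eq:ibp}
\mean{f\,\sigma(\nabla X_1,\dots,\nabla X_k)}=-\mean{\sigma(X_1\otimes\nabla f,\nabla X_2,\dots,\nabla X_k)}.
\end{equation}

Put
\[
u=\one_Z*\varphi_\eps,\qquad W=-\eps\nabla u=\eps\,\varphi_\eps*(\nu\mu),\qquad w=W\cdot N,\qquad Y=wN.
\]
Then $|W|+\eps|\nabla W|\lesssim1$. Expanding the convolutions shows that \eqref{eq:mink} is equivalent to
\begin{equation}\label{eq:goal}
\mean{u\,\sigma_k(\nabla W)}\longrightarrow\mean{\one_Z\,\sigma_k(\nabla N)}\int_{\R}(\Phi')^{k+1}.
\end{equation}

\textbf{Step 1: the size of the errors.} Define
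\[
\eta(x)=\beta(x,\eps)+\eps^{1-d}\int_{B(x,\eps)}|\nu-N(x)|\,d\mu,\qquad h=\eta/\eps+|W||\nabla N|.
\]
Let $v$ be the mean of $N$ on $B(x,2\eps)$. Poincar\'e's inequality on dyadic balls gives $|N(x)-v|\lesssim\min(1,\eps M(x))$ a.e. With Lemma \ref{lm:trace} this yields $\eta\lesssim\eps M$, hence $h\lesssim M$. The measure $\mu$ is singular, so $\mu(B(x,\eps))=o(\eps^d)$ for a.e.\ $x$. By \eqref{eq:iso}, $h\to0$ a.e. Since $\mean{M^k}<\infty$, we conclude that $\mean{h^k}\to0$.

\textbf{Step 2: pointwise estimates.} Fix $x$, and let $n$ be a unit vector closest to $N(x)$. Then $|N(x)-n|\leq|N(x)-\nu|$ and $|\nu-n|\leq2|\nu-N(x)|$. From $W=\eps\varphi_\eps*(\nu\mu)$ we get, at $x$ and for unit vectors $e\perp n$,
\[
W=|W|n+O(\eta),\qquad|W|\,|N-n|\lesssim\eta,\qquad|\nabla(W\cdot e)|\lesssim\eta/\eps.
\]
The first two estimates give $w=|W|+O(\eta)$ and $|W-Y|\lesssim\min(\eta,1)$. Since $\nabla W$ is symmetric, the third gives $|\partial_eW|\lesssim h$. Also $\partial Y=(\partial W\cdot N)N+O(h)$ for every first derivative $\partial$. So each of $\nabla W$ and $\nabla Y$ has the form $a\otimes n+O(h)$ with $|a|\lesssim1/\eps$. The matrix $(W-Y)\otimes\nabla u$ is $|W-Y|$ times a matrix of the same form.

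\textbf{Step 3: replacing $W$ by $Y$.} By multilinearity and \eqref{eq:ibp}, $\mean{u\sigma_k(\nabla Y)}-\mean{u\sigma_k(\nabla W)}$ is a sum of $k$ terms
\[
\mean{\sigma((W-Y)\otimes\nabla u,\nabla X_2,\dots,\nabla X_k)},\qquad X_i\in\{W,Y\}.
\]
When we expand the integrand using Step 2, only the terms with at most one argument $a\otimes n$ survive. So the integrand is at most $C|W-Y|(h^{k-1}/\eps+h^k)\lesssim h^k$, and the difference tends to $0$. Next, $\nabla Y=N\otimes\nabla w+w\nabla N$. By \eqref{eq:ibp} and the first property of $\sigma$,
\[
\mean{u\,\sigma_k(\nabla Y)}=-\mean{w^k\,\sigma(N\otimes\nabla u,\nabla N,\dots,\nabla N)}.
\]

\textbf{Step 4: conclusion.} Define $\Lambda$ on $[0,1]$ by $\Lambda(\Phi(t))=\int_{-\infty}^t(\Phi')^{k+1}$. Then $\Lambda'\circ\Phi=(\Phi')^k$ and $\Lambda''\circ\Phi=k(\Phi')^{k-2}\Phi''$, so $\Lambda'$ is Lipschitz. By \eqref{eq:compare}, at each point there is $t$ with $u=\Phi(t)+O(\eta)$ and $|W|=\Phi'(t)+O(\eta)$. Hence $w^k=\Lambda'(u)+O(\eta)$. Replacing $w^k$ by $\Lambda'(u)$ costs $O(\mean{hM^{k-1}})$, which tends to $0$. By \eqref{eq:ibp} again,
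\[
\mean{u\,\sigma_k(\nabla W)}=\mean{\Lambda(u)\,\sigma_k(\nabla N)}+o(1).
\]
Since $\Lambda(u)\to\Lambda(1)\one_Z$ boundedly a.e., \eqref{eq:goal} follows. \qed

\subsection{Proof of Corollary \ref{cor:euler}}

Almost every realisation satisfies the hypothesis of Theorem \ref{th:top}. This gives the first assertion. Taking expectations in Theorem \ref{th:top}(ii) and using $N_Z$ in Theorem \ref{th:mink} gives (i).

For (ii), let $A$ be a component of $Z^\circ$. In a Reifenberg chart, exactly one side of the boundary lies in $Z^\circ$. So $\overline A$ is at positive distance from the other components. Let $\psi$ be a compactly supported cutoff, equal to $1$ near $\overline A$ and to $0$ near the other components. Then $\psi N$ is a normal field of $A$, so $A$ is $d$-curved. Theorem \ref{th:mink} and (i), applied to $A$, give $\int_A\det\nabla N=\kappa_d\chi(A)$. By stationarity, the mean of the sum of these integrals over the components with centroid in $[0,1)^d$ is $\mean{\one_Z\det\nabla N}$. The rearrangement is justified because $\mean{|\det\nabla N|}<\infty$. \qed

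\subsection{Proof of Corollary \ref{cor:cov}}

For $f_0,f_1,f_2\in\{0,1\}$ we have $2\cdot\one_{\{f_1=f_2\neq f_0\}}=|f_0-f_1|+|f_0-f_2|-|f_1-f_2|$. Let $T$ be the distance between two independent uniform points of the unit ball, and let $\lambda$ be independent and uniform on $[\frac14,\frac34]$. Then
\[
2q_2(r)=\E[2\gamma(\lambda rT)-\gamma(rT)].
\]
A $2$-curved set has $a<\infty$ by \eqref{eq:normal}, so we may assume this. Put $R(r)=\E[arT-\gamma(rT)]/r$. Then $R\geq0$, $R(r)\to0$ as $r\to0$, and \eqref{eq:cov} is equivalent to $\int_0^1R(r)r^{-2}dr<\infty$. The formula for $q_2$ reads
\[
R(r)=2q_2(r)/r+\E[2\lambda R(\lambda r)].
\]
So $2q_2(r)\leq rR(r)$, which gives one implication. For the other, note that $\E[2\lambda]=1$. Iterating gives $R(r)=\sum_{n\geq0}\E[2q_2(L_nr)/(L_nr)]$ for random variables $0<L_n\leq(3/4)^n$. Hence $\int_0^1R(r)r^{-2}dr\leq8\int_0^1q_2(r)r^{-3}dr$.

Now let $d=2$. For a closed set $\Sigma$ and a dyadic square $Q$ of side $\ell$, let $\ell\beta_\Sigma(Q)$ be the least width of a strip containing $\Sigma\cap3Q$. Bishop \cite{Bis} proved that a closed Jordan curve $\Sigma$ is Weil--Petersson if and only if $\sum_Q\beta_\Sigma(Q)^2<\infty$. For compact $\Sigma$, only small squares affect the convergence.

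Let $F$ be bounded and $2$-curved. By Theorem \ref{th:top}, $\Sigma=\partial F^\circ$ is a finite disjoint union of Jordan curves, and $\beta(x,r)\to0$ uniformly. Let $Q$ be small, with centre $x$. Put $r=4\ell$, and let $H$ be optimal for $B(x,2r)$. Every point of $(\Sigma\cap3Q)\setminus\partial H$ is a limit of points to which Lemma \ref{lm:depth} applies. Write $\rho_j=2^{1-j}r$. The second assertion of that lemma, the Cauchy--Schwarz inequality and \eqref{eq:mono} give
\[
\beta_\Sigma(Q)^2\lesssim\sum_{j\geq0}2^{-j}\sup_{y\in B(x,r)}\beta(y,\rho_j)^2\lesssim\sum_{j\geq0}2^{-j}\rho_j^{-2}\int_{B(x,3r)}\beta(z,2\rho_j)^2dz.
\]
The sum over small $Q$ is therefore at most $C\int G_F^2<\infty$, and each curve is Weil--Petersson.

Conversely, let $F$ be a bounded open set whose boundary $\Sigma$ is a finite disjoint union of such curves. For small $Q$, at most one curve meets $3Q$, so $\sum_Q\beta_\Sigma(Q)^2<\infty$. For $x\in Q$, the function $\one_F$ is constant on each of the at most two pieces of $B(x,\ell)$ outside the strip. Hence $\beta(x,\ell)\lesssim\beta_\Sigma(Q)$. This gives $\int G_F^2<\infty$, so $F$ is $2$-curved. \qed

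\end{document}
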